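\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assump}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\hR}{\widehat{\mathcal R}_n}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\tZ}{\tilde Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
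\DeclareMathOperator{\Var}{Var}

\title{Gaussian mixture universality in generalized linear models\\ without a central limit assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(x_i,y_i)_{i\le n}$ be independent samples from any distribution whose one-dimensional feature projections are uniformly square integrable, in dimension $p=O(n)$. We prove that, for every $\eps>0$, a single Gaussian mixture with a dimension-free number of components reproduces within $\eps$ the free energy and the training error of every generalized linear model with a Lipschitz loss, convex or not, and a rotation-invariant regularizer and prior. The same mixture works for arbitrary regularizers, constraints and priors after a fixed reparametrization. We assume no central limit theorem, no concentration of the features and no model for the labels. In particular, this removes the conditional one-dimensional CLT on which the mixture universality theorem of Dandi, Stephan, Krzakala, Loureiro and Zdeborov\'a rests. We also treat test errors, and features of arbitrarily large dimension. Counterexamples show that the reparametrization cannot be dropped in general, and that bounded covariance alone is not enough.
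\end{abstract}

\section{Introduction}

Gaussian mixtures are among the few models of labelled data for which high-dimensional learning problems can be solved exactly \cite{loureiro}. It is therefore natural to ask which data they describe. Dandi, Stephan, Krzakala, Loureiro and Zdeborov\'a \cite{dandi} proved that the free energy and the training error of a generalized linear model are asymptotically unchanged when each class of a sub-Gaussian mixture is replaced by the Gaussian with the same mean and covariance. They read this as saying that the output of a generative network is equivalent to a finite Gaussian mixture.

Their theorem assumes a \emph{conditional one-dimensional CLT}: within each class, the projection of the features on every admissible parameter must be asymptotically Gaussian. They verify this for random features under an $\ell_\infty$ constraint on the parameters. If the parameters range over a Euclidean ball, the assumption already fails for uniform points of the hypercube, and so does the conclusion \cite[Example~2]{ms}.

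We show that equivalence with a finite Gaussian mixture does not need this assumption. What has to change is the mixture. Its components can no longer be the given classes, but their number depends only on the accuracy and on the constants of the model.

Our \textbf{main contributions} are the following.
\begin{itemize}[wide=1pt,nosep]
\item For every data distribution with uniformly square integrable projections, we construct one finite Gaussian mixture that has nearly the same free energy and training error for all Lipschitz losses and all rotation-invariant regularizers and priors. All other regularizers and priors are covered after a reparametrization that does not depend on the learning problem (Theorem~\ref{thm:main}).
\item We transfer test errors between the two models without assuming convexity, uniqueness of the minimizer or differentiability of a limit (Theorem~\ref{thm:test}). For the training error, we also remove the restriction $p=O(n)$ (Theorem~\ref{thm:kernel}).
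\item We prove a substitute for the conditional CLT that holds for all such distributions. After the data are split into boundedly many classes, every non-Gaussian direction is correlated with one of $e^{\eta p}$ fixed vectors, where $\eta$ is arbitrarily small (Theorem~\ref{thm:clt}).
\item We disprove the two natural strengthenings of the main theorem (Proposition~\ref{prop:sharp}).
\end{itemize}

\paragraph{Related work ---}
Gaussian equivalence for feature maps was developed in \cite{goldt,hulu}. Montanari and Saeed \cite{ms} proved it for non-convex losses under a one-dimensional CLT, and \cite{dandi}, the closest work to ours, extends their argument to mixtures and to sampling. For generated data, mixture universality has been studied for Gram matrices \cite{seddik} and for test errors on the outputs of diffusion models \cite{ghane}.

Several recent papers describe what happens when the CLT fails. Mai and Liao \cite{mailiao} treat linear factor mixtures. Wen, Hu, Lu, Fan and Misiakiewicz \cite{wen} treat random features in the quadratic scaling. They repair the Gaussian model by keeping a few non-Gaussian coordinates, and our mixture shares this feature. Yaakoubi, Louart, Tiomoko and Liao \cite{yaakoubi} propose asymptotics for concentrated data in which the test score is a fixed projection plus Gaussian noise. Under a Poincar\'e inequality, Louart \cite{louart} proves a CLT for the minimizer, and Zhang, Louart, Tiomoko and Liao \cite{zhang} prove the score formula for strongly convex penalties and the Lasso. These works concern convex minimization and assume a specific model or a concentration inequality. They give explicit asymptotic formulas, which we do not.

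Theorem~\ref{thm:clt} is related to the classical fact that \emph{typical} projections of a high-dimensional vector are close to Gaussian scale mixtures \cite{df,dz}. That fact does not suffice here, because an optimizer can find exponentially rare directions. Our tools are the weak regularity lemma of Frieze and Kannan \cite{fk}, energy increment arguments as surveyed in \cite{tao}, and Eldan's stochastic localization \cite{eldan} in the form given by El Alaoui and Montanari \cite{em}. Localization was applied to inner products of log-concave vectors in \cite{jlv}.

\section{Setting and motivation}

Fix an integer $k\ge1$ and a constant $M\ge1$. Let $P$ be the law of a pair $(x,y)\in\R^p\times\R^k$, and let $Z=(x_i,y_i)_{i\le n}$ be independent samples from $P$. The label may depend on the features in any way. For instance, it may be a class index, the output of a teacher, or a function of a latent variable. The parameter ranges over a subset $\cS$ of the ball $\cB=\{\Theta\in\R^{p\times k}:\|\Theta\|_F\le M\}$, and the empirical risk is
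\[
\hR(\Theta;Z)=\frac1n\sum_{i=1}^n\ell(\Theta^\top x_i,y_i)+r(\Theta).
\]
We consider two tasks.
\begin{enumerate}[wide=1pt,nosep]
\item Minimization, whose value is the training error $f_{\infty,n}(Z)=\inf_{\Theta\in\cS}\hR(\Theta;Z)$.
\item Sampling from the Gibbs measure with prior $\mu$ and inverse temperature $\beta$, whose free energy is
\[
f_{\beta,n}(Z)=-\frac1{\beta n}\log\int_{\cS}e^{-\beta n\hR(\Theta;Z)}\,d\mu(\Theta).
\]
\end{enumerate}
We call $(n,\beta,\ell,\cS,r,\mu)$ a \emph{problem}, and ignore $\mu$ when $\beta=\infty$. A problem is \emph{invariant} if $\cS$, $r$ and $\mu$ are preserved by $\Theta\mapsto O\Theta$ for every orthogonal $p\times p$ matrix $O$.

\paragraph{Applications of interest ---}
\begin{enumerate}[wide=1pt,nosep]
\item \emph{Generated data.} The features are $x=\mathcal G(z,y)$, with $z$ standard Gaussian. If the maps $\mathcal G(\cdot,y)$ have bounded Lipschitz constants and the class means are bounded, then the projections of $x$ are sub-Gaussian. Our results need no other condition on the weights.
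\item \emph{Weight decay.} Ridge penalties, norm constraints and spherical priors are invariant. Since the loss may be non-convex, this covers perceptrons, committee machines, and the training of a first layer of width $k$ below a fixed Lipschitz network.
\item \emph{Polynomial features.} By hypercontractivity, polynomial features of bounded degree in a Gaussian input are covered as soon as $\E xx^\top$ is bounded in operator norm.
\end{enumerate}

\paragraph{Universality ---}
A \emph{Gaussian mixture with $K$ components} is a law
\[
Q=\sum_{a=1}^K\rho_a\,\cN(\mathsf m_a,\mathsf C_a)\otimes\delta_{y_a}
\]
on $\R^p\times\R^k$, where the covariances may be singular. We write $(\tx,\ty)$ for a pair with law $Q$, and $\tZ$ for $n$ independent samples from it. Our goal is to choose $Q$ so that $f_{\beta,n}(\tZ)$ is close to $f_{\beta,n}(Z)$ for all problems at once.

For problems that are not invariant we need one more notion. A \emph{piecewise rotation with $N$ pieces} is a map $\Psi:\cB\to\cB$ given by $\Psi(\Theta)=O_j\Theta$ on the sets of a Borel partition $\cC_1,\dots,\cC_N$ of $\cB$. Each $O_j$ is orthogonal and is the identity on a subspace of codimension at most $2k$. We write $f^\Psi_{\beta,n}$ for the quantity obtained by replacing $\Theta$ with $\Psi(\Theta)$ inside the loss, leaving $\cS$, $r$ and $\mu$ unchanged.

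\section{Main results}

Fix a nonincreasing function $\omega:[0,\infty)\to[0,\infty)$ that tends to $0$ at infinity.

\begin{assump}[Loss, regularization and regime]\label{as:problem}
The loss $\ell:\R^k\times\R^k\to\R$ is $M$-Lipschitz. The set $\cS\subseteq\cB$ is nonempty and Borel, $r$ is a bounded Borel function on $\cS$, and $\mu$ is a nonzero finite measure on $\cS$. Finally, $n\ge p/M$ and $\beta\in[1/M,\infty]$.
\end{assump}

\begin{assump}[Uniform integrability]\label{as:data}
We have $\E|y|^2\le M$, $\E xx^\top\preceq MI$, and
\[
\E\big((u^\top x)^2-T\big)_+\le\omega(T)\qquad\text{for all $T\ge0$ and all unit vectors $u$.}
\]
\end{assump}

No estimate below depends on the size or the regularity of $r$. The last condition of Assumption~\ref{as:data} holds if the projections $u^\top x$ have a bounded moment of any order larger than $2$. It is imposed in all directions, whereas the sub-Gaussian condition of \cite{dandi} is imposed along the constraint set.

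\subsection{Universality of finite Gaussian mixtures}

\begin{theorem}[Free energy and training error]\label{thm:main}
For every $\eps>0$ there are $K$ and $p_0$, depending only on $\eps,k,M,\omega$, with the following property. Let $p\ge p_0$ and let $P$ satisfy Assumption~\ref{as:data}. Then there are a Gaussian mixture $Q$ with at most $K$ components, and piecewise rotations $\Psi,\tilde\Psi$ with at most $e^{\eps p}$ pieces, such that:
\begin{enumerate}[label=(\alph*)]
\item every invariant problem satisfying Assumption~\ref{as:problem} has
\[
\E\big|f_{\beta,n}(Z)-f_{\beta,n}(\tZ)\big|\le\eps;
\]
\item every problem satisfying Assumption~\ref{as:problem} has
\[
\E\big|f_{\beta,n}(Z)-f^{\Psi}_{\beta,n}(\tZ)\big|\le\eps
\qquad\text{and}\qquad
\E\big|f^{\tilde\Psi}_{\beta,n}(Z)-f_{\beta,n}(\tZ)\big|\le\eps .
\]
\end{enumerate}
\end{theorem}

The objects $Q,\Psi,\tilde\Psi$ are chosen before the problem. Letting $\eps$ tend to zero slowly gives an asymptotic statement of the kind proved in \cite{dandi}.

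\begin{corollary}
Let $(P_p)$ be a sequence of laws satisfying Assumption~\ref{as:data}, and let the positive integers $K_p$ tend to infinity arbitrarily slowly. There are Gaussian mixtures $Q_p$ with at most $K_p$ components such that $\E|f_{\beta,n}(Z)-f_{\beta,n}(\tZ)|\to0$ uniformly over the invariant problems satisfying Assumption~\ref{as:problem}. In particular, one training error converges in probability to a constant if and only if the other converges to the same constant.
\end{corollary}

\paragraph{Proof sketch and remarks ---}
Complete proofs are in Appendix~\ref{app:proofs}.
\begin{enumerate}[wide=1pt,itemsep=1pt,topsep=2pt]
\item Using Theorem~\ref{thm:clt} below, we cut $\cB$ into at most $e^{\eps p}$ cells. On a cell with centre $m$, the score $\Theta^\top x$ behaves as $m^\top x$ plus a Gaussian term. The covariance of this term depends only on a variable $c$ with boundedly many values. So the non-Gaussian part of the data is seen only through the law of $(m^\top x,c)$.
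\item We build $Q$ so that the \emph{set} of these laws, as $m$ varies, is nearly the same for $P$ and $Q$. It is easy to make $Q$ contain all the projections of $P$. The difficulty is that $Q$ must not have new ones, since a non-convex loss could exploit them. We take
\begin{equation}\label{eq:mixture}
\tx\mid\bar c\ \sim\ \cN\big(\Pi_V\E[x\mid\bar c],\ \Pi_{V^\perp}\bar\Sigma\,\Pi_{V^\perp}\big),
\qquad
\bar\Sigma=\frac1J\sum_{j=1}^J\E[xx^\top\mid c_j].
\end{equation}
Here $\Pi_V$ projects on a subspace of bounded dimension, and $c,c_1,\dots,c_J,\bar c$ are increasingly fine partitions of the data. The average over $j$ is what excludes new projections. It is in the spirit of the convexity argument behind quasicentral approximate units \cite{arveson}. Conditionally on $c$, the second moments of $x$ and $\tx$ agree on $V^\perp$.
\item We rotate each centre to a direction in which $Q$ has the matching law, and exchange the samples one at a time. The free energies of the cells concentrate exponentially, so all cells can be compared together.
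\end{enumerate}

\subsection{Test error}

For a test loss $\ell'$, let $\cE_P(\Theta)=\E\,\ell'(\Theta^\top x,y)$ and $\cE_Q(\Theta)=\E\,\ell'(\Theta^\top\tx,\ty)$.

\begin{theorem}\label{thm:test}
The mixture in Theorem~\ref{thm:main} can be chosen to have the following additional property. For every invariant problem satisfying Assumption~\ref{as:problem} and every $M$-Lipschitz $\ell'$, with probability at least $1-\eps$, each $\Theta\in\cS$ admits $\tilde\Theta\in\cS$ with
\[
\hR(\tilde\Theta;\tZ)\le\hR(\Theta;Z)+\eps,\qquad|\cE_Q(\tilde\Theta)-\cE_P(\Theta)|\le\eps,
\]
and the same holds with the two models exchanged.
\end{theorem}

On this event, if all $2\eps$-minimizers for the mixture have their test error in an interval, then every minimizer for the original data has its test error within $\eps$ of that interval.

\subsection{Features of arbitrary dimension}

An invariant pair $(\cS,r)$ depends only on $\Theta^\top\Theta$, so it makes sense in any dimension. For the training error, the condition $p\le Mn$ can then be replaced by a bound on $|x|^2/n$, as is natural for kernel methods.

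\begin{theorem}\label{thm:kernel}
For every $\eps>0$ there are $K$ and $n_0$, depending only on $\eps,k,M,\omega$, with the following property. Let $n\ge n_0$, and let $p\ge n+k$ be arbitrary. Suppose that Assumption~\ref{as:data} holds and that $\E(|x|^2/n-T)_+\le\omega(T)$ for all $T\ge0$. Then there is a Gaussian mixture with at most $K$ components, with features of dimension at most $Kn$, such that
\[
\E|f_{\infty,n}(Z)-f_{\infty,n}(\tZ)|\le\eps
\]
for all $\ell$ and all invariant $(\cS,r)$ as in Assumption~\ref{as:problem}.
\end{theorem}

\subsection{A one-dimensional CLT for arbitrary features}

A \emph{class variable} is a random variable with values in a finite set $\{1,\dots,K\}$, defined jointly with $x$. Let $\Sigma$ be a positive semidefinite matrix that is a function of a class variable and satisfies $\E\Sigma\preceq MI$. We say that $x$ is \emph{$\gamma$-regular with respect to $\Sigma$} if
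\begin{equation}\label{eq:regular}
\E\big|x^\top Ax-\tr(A\Sigma)\big|\le\gamma\sqrt p\,\|A\|_F\qquad\text{for every symmetric matrix $A$.}
\end{equation}

\begin{theorem}\label{thm:clt}
Let $x$ satisfy Assumption~\ref{as:data}. The constants below depend only on $k,M,\omega$ and on the parameters that precede them.
\begin{enumerate}[label=(\alph*)]
\item For every $\gamma>0$ there is $K_0$ such that $x$ is $\gamma$-regular with respect to $\E[xx^\top\mid c_0]$ for some class variable $c_0=c_0(x)$ with at most $K_0$ values.
\item For all $\kappa,L>0$ there is $\delta>0$, then for every $\eta>0$ there is $\gamma>0$, and then for every $K$ there is $p_0$, such that the following holds for $p\ge p_0$. Let $c$ be a class variable with at most $K$ values, and let $x$ be $\gamma$-regular with respect to $\Sigma=\Sigma(c)$. Then there is a set $\cM$ of at most $e^{\eta p}$ unit vectors such that
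\begin{equation}\label{eq:clt}
\E\Big|\E\big[e^{\ii\xi^\top x}\mid c\big]-e^{-\xi^\top\Sigma\xi/2}\Big|\le\kappa
\end{equation}
whenever $|\xi|\le L$ and $|\xi^\top v|\le\delta$ for all $v\in\cM$.
\end{enumerate}
\end{theorem}

For independent centred coordinates and a single class, $\cM$ can be the canonical basis, and the condition on $\xi$ is the usual bound on $\|\xi\|_\infty$. The theorem gives every distribution an analogue of this basis. It is essential for our application that $\delta$ does not depend on $\eta$ or $K$.

\subsection{Sharpness of the assumptions}

\begin{proposition}\label{prop:sharp}
There is an absolute constant $\eps_0>0$ such that the following holds for $k=M=1$, $y=0$, $r=0$, $n=p$ and $\beta=\infty$.
\begin{enumerate}[label=(\alph*)]
\item Let $x$ be uniform on $\{\pm1\}^p$. There are two problems, one with $\cS$ the unit sphere and one with $\cS=\{e_1,\dots,e_p\}$, such that any Gaussian mixture with $\E|f_{\infty,n}(Z)-f_{\infty,n}(\tZ)|\le\eps_0$ for both has at least $\eps_0\sqrt p$ components.
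\item Let $x$ be uniform on $\{\pm\sqrt p\,e_j:j\le p\}$, so that $\E xx^\top=I$. Any Gaussian mixture for which the conclusions of Theorem~\ref{thm:main} hold with $\eps=\eps_0$ has at least $\eps_0p$ components.
\end{enumerate}
\end{proposition}

Thus $\Psi$ cannot be removed from Theorem~\ref{thm:main}(b), even for sub-Gaussian data, and uniform integrability cannot be weakened to bounded covariance. The proof is in Appendix~\ref{app:sharp}.

\section{Conclusion}

For generalized linear models with weight decay, finite Gaussian mixtures approximate every distribution that satisfies Assumption~\ref{as:data}, uniformly in the dimension. The conditional CLT of \cite{dandi} is not needed for an equivalent mixture to exist. Its role is to identify that mixture from the moments of the given classes, which our theorem does not do. Our bound on $K$ comes from an iterated regularity argument and is very large, and we do not know its true dependence on $\eps$.

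\begin{thebibliography}{99}\small
\bibitem{arveson} W. Arveson. Notes on extensions of $C^*$-algebras. \emph{Duke Math. J.} 44, 1977.
\bibitem{blm} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{dandi} Y. Dandi, L. Stephan, F. Krzakala, B. Loureiro and L. Zdeborov\'a. Universality laws for Gaussian mixtures in generalized linear models. arXiv:2302.08933, 2023.
\bibitem{df} P. Diaconis and D. Freedman. Asymptotics of graphical projection pursuit. \emph{Ann. Statist.} 12, 1984.
\bibitem{dz} L. D\"umbgen and P. Zerial. On low-dimensional projections of high-dimensional distributions. arXiv:1107.0417, 2011.
\bibitem{em} A. El Alaoui and A. Montanari. An information-theoretic view of stochastic localization. arXiv:2109.00709, 2021.
\bibitem{eldan} R. Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. \emph{Probab. Theory Related Fields} 176, 2020.
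\bibitem{fk} A. Frieze and R. Kannan. Quick approximation to matrices and applications. \emph{Combinatorica} 19, 1999.
\bibitem{ghane} R. Ghane, A. Bao, D. Akhtiamov and B. Hassibi. Gaussian universality for diffusion models. arXiv:2501.07741, 2025.
\bibitem{goldt} S. Goldt, B. Loureiro, G. Reeves, F. Krzakala, M. M\'ezard and L. Zdeborov\'a. The Gaussian equivalence of generative models for learning with shallow neural networks. arXiv:2006.14709, 2020.
\bibitem{hulu} H. Hu and Y. M. Lu. Universality laws for high-dimensional learning with random features. \emph{IEEE Trans. Inform. Theory} 69, 2023.
\bibitem{jlv} H. Jiang, Y. T. Lee and S. Vempala. A generalized central limit conjecture for convex bodies. arXiv:1909.13127, 2019.
\bibitem{louart} C. Louart. A central limit theorem for regularized M-estimators. arXiv:2608.15034, 2026.
\bibitem{loureiro} B. Loureiro, G. Sicuro, C. Gerbelot, A. Pacco, F. Krzakala and L. Zdeborov\'a. Learning Gaussian mixtures with generalised linear models: precise asymptotics in high-dimensions. arXiv:2106.03791, 2021.
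\bibitem{lovasz} L. Lov\'asz. \emph{Large Networks and Graph Limits}. American Mathematical Society, 2012.
\bibitem{mailiao} X. Mai and Z. Liao. The breakdown of Gaussian universality in classification of high-dimensional linear factor mixtures. \emph{ICLR}, 2025.
\bibitem{ms} A. Montanari and B. Saeed. Universality of empirical risk minimization. arXiv:2202.08832, 2022.
\bibitem{seddik} M. E. A. Seddik, C. Louart, M. Tamaazousti and R. Couillet. Random matrix theory proves that deep learning representations of GAN-data behave as Gaussian mixtures. arXiv:2001.08370, 2020.
\bibitem{tao} T. Tao. Structure and randomness in combinatorics. \emph{FOCS}, 2007.
\bibitem{wen} G. G. Wen, H. Hu, Y. M. Lu, Z. Fan and T. Misiakiewicz. When does Gaussian equivalence fail and how to fix it: non-universal behavior of random features with quadratic scaling. arXiv:2512.03325, 2025.
\bibitem{yaakoubi} C. Yaakoubi, C. Louart, M. Tiomoko and Z. Liao. Characterization of Gaussian universality breakdown in high-dimensional empirical risk minimization. arXiv:2604.03146, 2026.
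\bibitem{zhang} T. Zhang, C. Louart, M. Tiomoko and Z. Liao. An asymptotic one-sample surrogate for non-Gaussian ERM with general convex regularization. arXiv:2611.27754, 2026.
\end{thebibliography}

\appendix
\section{Proofs of the main results}\label{app:proofs}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_*$ for the nuclear norm, $\Pi_V$ for the orthogonal projection on $V$, and $d_1$ for the $1$-Wasserstein distance. A \emph{frame} is a matrix $U\in\R^{p\times k}$ with $U^\top U=I_k$. A class variable $\bar c$ \emph{refines} $c$ if $c$ is a function of $\bar c$. The vector $x'$ is an independent copy of $x$. Unless stated otherwise, constants $C$ depend only on $k,M,\omega$.

A nonnegative variable $A$ is \emph{u.i.}\ if $\E(A-T)_+$ is bounded by a function of $T$ that tends to zero and depends only on the fixed constants. The same is then true of $\E[A\one_{A>T}]$. We use four elementary facts.

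\begin{enumerate}[label=(F\arabic*),itemsep=1pt]
\item Averages and conditional expectations of u.i.\ variables are u.i., by Jensen's inequality. If $A$ is u.i.\ and $B$ is u.i.\ conditionally on $A$, then $AB$ is u.i., because
\[
(AB-T_1T_2)_+\le(A-T_1)_+B+T_1(B-T_2)_+.
\]
Hence, under Assumption~\ref{as:data}, the variables $|\Pi_Vx|^2/\dim V$ and $(x^\top x')^2/p$ are u.i.
\item Given $V$ and $\tau>0$, there is a class variable $c$ with $\E|\Pi_Vx-\E[\Pi_Vx\mid c]|^2\le\tau^2$, whose number of values is bounded in terms of $\dim V$ and $\tau$. To get it, cut a large ball of $V$ into small sets, and use (F1) outside the ball. Similarly, one can achieve $\E|y-\E[y\mid c]|\le\tau$. Both bounds can be made to hold for all refinements of $c$.
\item The laws on $\R^d$ with second moment at most $B$ form a $d_1$-compact set, on which the values of the characteristic function are continuous and separate points. So for every $\tau>0$ there are $\kappa>0$ and a finite set of frequencies, depending only on $d,B,\tau$, with this property: two such laws whose characteristic functions are within $\kappa$ at these frequencies are within $\tau$ in $d_1$.
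\item Let $A$ be symmetric, and let $\Sigma\succeq0$ be random with $\E\Sigma\preceq MI$, for example $\Sigma=xx^\top$. Then $\E|\tr(A\Sigma)|\le M\|A\|_*\le M\sqrt{\operatorname{rank}A}\,\|A\|_F$. Also $\E(x^\top Ax')^2\le M^2\|A\|_F^2$.
\end{enumerate}

\subsection{Known results}

\begin{enumerate}[label=(K\arabic*),itemsep=1pt]
\item \emph{Symmetrization and contraction} \cite[Chapter~11]{blm}. Let $\phi$ be $1$-Lipschitz with $\phi(0)=0$, let $\mathcal T\subset\R^p$ be bounded, and let $\zeta_i$ be independent uniform signs. Then
\[
\E\sup_{u\in\mathcal T}\sum_i\phi(u^\top x_i)\le n\sup_{u\in\mathcal T}\E\phi(u^\top x)+2\E\sup_{u\in\mathcal T}\sum_i\zeta_i\phi(u^\top x_i).
\]
For fixed $x_i$, we have $\E_\zeta\sup_{u\in\mathcal T}\sum_i\zeta_i\phi(u^\top x_i)\le\E_\zeta\sup_{u\in\mathcal T}\sum_i\zeta_iu^\top x_i$.
\item \emph{Bounded differences} \cite[Chapters~2 and~6]{blm}. Suppose that each of $f_1,\dots,f_N$ changes by at most $2T/n$ when one of $n$ independent samples is changed. Then $\E\max_j|f_j-\E f_j|\le T\sqrt{2\log(2N)/n}$.
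\item \emph{Weak regularity} \cite{fk}, \cite[Chapter~9]{lovasz}. Let $H=H(x,x')$ be a symmetric kernel with values in $[0,T]$, and let $\tau>0$. There is a class variable $c(x)$, whose number of values is bounded in terms of $T/\tau$, such that for all $|h|\le1$,
\[
\big|\E\big[(H-\E[H\mid c(x),c(x')])\,h(x)h(x')\big]\big|\le\tau .
\]
\item \emph{Stochastic localization} \cite{eldan}, \cite[Theorem~1]{em}. Let $\xi\in\R^p$ be random with $|\xi|\le L$, let $G\sim\cN(0,I_p)$ be independent of it, and let $t_0>0$. There is $t\in[t_0,2t_0]$ such that $Y=\sqrt{tp}\,\xi+G$ and $\Gamma=\Cov(\xi\mid Y)$ satisfy
\begin{equation}\label{eq:loc}
\E\|\Gamma\|_F^2\le\frac{L^2}{t_0p},\qquad I(\xi;Y)\le t_0pL^2 .
\end{equation}
The first bound follows by integrating the identity $\frac d{dt}\E\tr\Gamma=-p\,\E\|\Gamma\|_F^2$. The second is the capacity bound on the mutual information of a Gaussian channel.
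\end{enumerate}

\subsection{Truncation and exchange of samples}

\begin{lemma}\label{lem:trunc}
Suppose that Assumption~\ref{as:data} holds, and put $N_x=\sup_{|u|\le1}\frac1n\sum_i|u^\top x_i|$. Then
\begin{equation}\label{eq:Nx}
\E N_x\le\sqrt M+2(\E|x|^2/n)^{1/2}.
\end{equation}
Let $\ell$ be $M$-Lipschitz with $\ell(0,0)=0$, and let $\ell_T=\max(-T,\min(\ell,T))$. Then, uniformly in $P$, $\ell$, $p$ and $n\ge p/M$,
\[
\lim_{T\to\infty}\E\sup_{\Theta\in\cB}\frac1n\sum_i|\ell-\ell_T|(\Theta^\top x_i,y_i)=0.
\]
\end{lemma}

\begin{proof}
The bound \eqref{eq:Nx} is (K1) with $\phi=|\cdot|$. For the second claim, put $\phi_T(t)=(|t|-T)_+$. Note that $|\ell-\ell_T|=\phi_T(\ell)$ and $|\ell(z,y)|\le M\sum_j|z_j|+M|y|$. It therefore suffices to show that $\E\sup_{|u|\le1}\frac1n\sum_i\phi_T(u^\top x_i)\to0$ uniformly.

By (K1), the samples with $|x_i|^2>Lp$ contribute at most
\[
\big(M\,\PP(|x|^2>Lp)\big)^{1/2}+2\big(\E[|x|^2\one_{|x|^2>Lp}]/n\big)^{1/2}.
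\]
By (F1), this is uniformly small for large $L$. So we fix $L$ and assume that $|x|^2\le Lp$. Then $\widehat\Sigma=\frac1n\sum_ix_ix_i^\top$ satisfies $\E\tr\widehat\Sigma^2\le M^2p+L^2p^2/n\le C_Ln$.

Let $\Pi$ be the spectral projection of $\widehat\Sigma$ on $(\sqrt T,\infty)$. For $|u|\le1$, put $a_i=x_i^\top\Pi u$ and $b_i=x_i^\top(I-\Pi)u$, so that $\frac1n\sum_ib_i^2\le\sqrt T$. We have
\[
|\phi_T(a_i+b_i)-\phi_T(a_i)|\le|b_i|\one\{|a_i|+|b_i|>T\},
\]
and at most $2nN_x/T$ of these indicators are nonzero. The Cauchy--Schwarz inequality and contraction give
\[
\E_\zeta\sup_{|u|\le1}\frac1n\sum_i\zeta_i\phi_T(u^\top x_i)
\le\Big(\frac{\tr\Pi\widehat\Sigma}{n}\Big)^{1/2}+\Big(\frac{2N_x}{\sqrt T}\Big)^{1/2}.
\]
Since $\tr\Pi\widehat\Sigma\le\tr\widehat\Sigma^2/\sqrt T$, the right side has expectation at most $C_LT^{-1/4}$. Symmetrization and the bound $\E\phi_T(u^\top x)\le M/T$ finish the proof.
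\end{proof}

The next lemma is a Lindeberg version of the argument of \cite{ms,dandi}. The discretization and the polynomial approximation come from \cite{ms}.

\begin{lemma}\label{lem:swap}
For all $\eps,T>0$ there are an integer $q\ge1$ and constants $L,\kappa>0$ with the following property. Let $(x,y)$ and $(\tx,\ty)$ be any two pairs satisfying Assumption~\ref{as:data}. Consider a problem satisfying Assumption~\ref{as:problem} with $|\ell|\le T$. Suppose that
\begin{equation}\label{eq:replica}
\Big|\E\exp\Big(\ii x^\top\sum_{j=1}^q\Theta_js_j+\ii y^\top s_0\Big)-\E\exp\Big(\ii\tx^\top\sum_{j=1}^q\Theta_js_j+\ii\ty^\top s_0\Big)\Big|\le\kappa
\end{equation}
for all $\Theta_1,\dots,\Theta_q\in\cS$ and all $s_0,\dots,s_q\in\R^k$ of norm at most $L$. Then $|\E f_{\beta,n}(Z)-\E f_{\beta,n}(\tZ)|\le\eps$.
\end{lemma}

\begin{proof}
Partition $\cS$ into $N\le(1+4M/\tau)^{kp}$ Borel sets of diameter at most $\tau$, and choose a point $\Theta_t$ in each. Replace $\Theta$ by the corresponding $\Theta_t$ inside the loss. By \eqref{eq:Nx}, this changes either expected free energy by at most $C\tau$, which is at most $\eps/8$ for small $\tau$. The free energy becomes
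\[
-\frac1{\beta n}\log\sum_te^{-\beta nH_t},\qquad H_t=\frac1n\sum_i\ell(\Theta_t^\top x_i,y_i)+r_t,
\]
with deterministic $r_t\in(-\infty,\infty]$, not all infinite. For $\beta=\infty$ it is $\min_tH_t$. In all cases it lies between $\min_tH_t-\log N/(\beta n)$ and $\min_tH_t$. Choose $\beta_0\ge1$, depending only on $\eps,\tau,k,M$, such that $\log N/(\beta_0n)\le\eps/8$. Keeping the $r_t$ fixed, we may replace $\beta$ by $\min(\beta,\beta_0)$ at a cost of $\eps/8$ in each model.

Now exchange the samples one at a time. Let $\langle\cdot\rangle$ be the Gibbs average over $t$ built from the other $n-1$ samples, and put $w_t(x,y)=e^{-\beta\ell(\Theta_t^\top x,y)}$. One exchange alters the expected free energy by
\[
\frac1{\beta n}\big|\E\log\langle w_t(x,y)\rangle-\E\log\langle w_t(\tx,\ty)\rangle\big|,
\]
where both pairs are independent of $\langle\cdot\rangle$. Approximate the logarithm within $\eps/(8M)$ on $[e^{-\beta_0T},e^{\beta_0T}]$ by a polynomial, and let $q\ge1$ bound its degree. For $j\le q$, the power $\langle w_t\rangle^j$ is an average of products $w_{t_1}\cdots w_{t_j}$. Each product is a Lipschitz function of $(\Theta_{t_1}^\top x,\dots,\Theta_{t_q}^\top x,y)$, with a constant depending only on $q,\beta_0,T,M$. By (F3), we can choose $L$ and $\kappa$ so that \eqref{eq:replica} makes the two expectations of the polynomial differ by at most $\eps/(4M)$. Since $\beta\ge1/M$, the $n$ exchanges cost at most $\eps/2$ in total.
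\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}

\paragraph{Proof of (a).}
By (F1), the kernel $H=(x^\top x')^2/p$ satisfies $\E(H-T)_+\le\gamma^2/8$ for some $T$ depending on $\gamma$. Let $c_0$ be given by (K3) for $\min(H,T)$ and $\tau=\gamma^2/8$, and put $\Sigma=\E[xx^\top\mid c_0]$. If $|h|\le2$ and $\E[h(x)\mid c_0]=0$, then
\[
\big\|\E[h(x)xx^\top]\big\|_F^2=p\,\E[H\,h(x)h(x')]\le4p\,(\gamma^2/8+\gamma^2/8)=\gamma^2p .
\]
Given $A$, let $s$ be the sign of $x^\top Ax-\tr(A\Sigma)$, and take $h=s-\E[s\mid c_0]$. The left side of \eqref{eq:regular} equals $\E[h\,x^\top Ax]$, which is at most $\gamma\sqrt p\,\|A\|_F$. \qed

\medskip
For (b) we reverse the roles of the direction and the data. The next lemma says that, after a weak noisy observation, \emph{any} random direction has a nearly Gaussian projection on most data points.

\begin{lemma}\label{lem:core}
Fix $L,t_0>0$. Let $\xi$ be finitely supported with $|\xi|\le L$, let $t,Y,\Gamma$ be as in (K4), and put $a=\E[\xi\mid Y]$. Let $w\in\R^p$ be independent of $(\xi,G)$ and satisfy the conditions on $x$ in Assumption~\ref{as:data}. Then, uniformly over the laws of $\xi$ and $w$,
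\[
\lim_{p\to\infty}\E\Big|\E\big[e^{\ii\xi^\top w}\mid Y,w\big]-\varphi(w)\Big|=0,
\qquad\text{where }\varphi(w)=e^{\ii a^\top w-w^\top\Gamma w/2}.
\]
\end{lemma}

\begin{proof}
In this proof, constants may also depend on $L$ and $t_0$. Define
\[
\Lambda(h)=\log\E\exp\big(\sqrt{tp}\,h^\top\xi-tp|\xi|^2/2\big).
\]
By Bayes' formula, $\nabla\Lambda(Y)=\sqrt{tp}\,a$ and $\nabla^2\Lambda(Y)=tp\,\Gamma$. For each value of $\xi$, put $F(g)=\Lambda(\sqrt{tp}\,\xi+g)$. All derivatives of $F$ of positive order are bounded, and \eqref{eq:loc} gives $\E\|\nabla^2F(G)\|_F^2\le Cp$. Let $u=w/\sqrt{tp}$, so that $\E uu^\top\preceq(C/p)I$. Given $(Y,w)$, the logarithmic moment generating function of $(\xi-a)^\top w$ is
\[
\lambda(s)=F(G+su)-F(G)-s\,u^\top\nabla F(G).
\]
We show that it is nearly quadratic. Since $\E|u|^2\le C$, it suffices to work on the event $\{|u|\le R\}$ for an arbitrary fixed $R$. Write $\one_R$ for its indicator.

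\emph{Step 1: cubic forms are small.} For $|v|\le R$, the variable $A=p(v^\top u)^2$ is u.i., with bounds depending on $R$. On $\{|u|\le R\}$ we have $p|v^\top u|^3\le\min(A^{3/2}/\sqrt p,\,R^2A)$. Therefore
\[
p\sup_{|v|\le R}\E\big[\one_R|v^\top u|^3\big]\le\tau_p
\]
for a positive sequence $\tau_p\to0$. Consider the linear map $B\mapsto\one_RB[u,u,u]$ from $3$-tensors to $L^2$. Its product with its adjoint is the integral operator with kernel $(u^\top u')^3$ on $\{|u|,|u'|\le R\}$. By the Schur test, this operator has norm at most $\tau_p/p$. Hence, for every $3$-tensor $B$,
\begin{equation}\label{eq:cubic}
\E\big[\one_R\,B[u,u,u]^2\big]\le\tau_p\|B\|_F^2/p .
\end{equation}

\emph{Step 2: Hermite truncation.} For fixed $\xi$, let $F=\sum_dF_d$ be the Hermite expansion of $F$. Recall that
\[
\E_G\|\nabla^jF\|_F^2=\sum_dd(d-1)\cdots(d-j+1)\,\E_GF_d^2 .
\]
Put $D=2+\lceil\tau_p^{-1/2}\rceil$, $F^-=\sum_{d\le D}F_d$ and $F^+=F-F^-$. Comparing with the case $j=2$ and averaging over $\xi$, we get
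\[
\E|\nabla F^+|^2\le Cp/D,\qquad\E\|\nabla^2F^-\|_F^2\le Cp,\qquad\E\|\nabla^3F^-\|_F^2\le CDp .
\]
Since $u$ is independent of $(\xi,G)$, these bounds and \eqref{eq:cubic} give
\begin{equation}\label{eq:small}
\E\big(u^\top\nabla F^+(G)\big)^2\le C/D\to0,\qquad
\E\big[\one_R\nabla^3F^-(G)[u,u,u]^2\big]\le CD\tau_p\to0 .
\end{equation}
By (F4), the variable $b=u^\top\nabla^2F^-(G)u$ satisfies $\E|b|\le C$. Taylor's formula reads
\begin{align*}
\lambda(s)-\frac{bs^2}2={}&\int_0^su^\top\big(\nabla F^+(G+zu)-\nabla F^+(G)\big)\,dz\\
&+\frac12\int_0^s(s-z)^2\,\nabla^3F^-(G+zu)[u,u,u]\,dz .
\end{align*}
For fixed $u$ with $|u|\le R$ and any function $h$, a Gaussian change of measure and the Cauchy--Schwarz inequality give $\E_G|h(G+zu)|\le e^{z^2R^2/2}(\E_Gh(G)^2)^{1/2}$. With \eqref{eq:small}, this shows that
\begin{equation}\label{eq:quadratic}
\E\big[\one_R|\lambda(s)-bs^2/2|\big]\to0\qquad\text{for every fixed $s$.}
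\end{equation}

\emph{Step 3: characteristic functions.} Let $\pi_j$ be laws on $\R$ whose logarithmic moment generating functions satisfy $\lambda_j(s)-b_js^2/2\to0$ for all rational $s$, with $(b_j)$ bounded. Their exponential moments are bounded. So, along any subsequence on which $b_j$ converges, $\pi_j$ converges with all its moments to a centred Gaussian, possibly degenerate. Thus $\int e^{\ii z}d\pi_j(z)-e^{-\Var(\pi_j)/2}\to0$.

Arguing by contradiction, for all $B,\tau>0$ we obtain finitely many values of $s$ and a tolerance $\tau'>0$ with this property: if a law $\pi$ satisfies $|\lambda_\pi(s)-bs^2/2|\le\tau'$ at these values for some $|b|\le B$, then $|\int e^{\ii z}d\pi(z)-e^{-\Var(\pi)/2}|\le\tau$. Apply this to the conditional law of $(\xi-a)^\top w$, whose variance is $w^\top\Gamma w$. By \eqref{eq:quadratic}, the upper limit of the expectation in the lemma is at most $\tau+C/B+C/R^2$. This is arbitrarily small.
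\end{proof}

\paragraph{Proof of (b).}
Define $\delta$, $t_0$ and $\gamma$ by
\[
3\delta\big(\sqrt M+ML/2\big)=\frac\kappa4,\qquad t_0=\frac{\eta\delta}{6L^3},\qquad\gamma=\frac{\kappa\sqrt{t_0}}{2L}.
\]
Let $\mathcal D(\xi)$ be the left side of \eqref{eq:clt}. Call $\xi$ \emph{bad} if $|\xi|\le L$ and $\mathcal D(\xi)>\kappa$.

\smallskip
\emph{Claim. For large $p$, every nonempty finite set $S$ of bad vectors admits a unit vector $v$ such that $\xi^\top v>2\delta$ for at least $e^{-\eta p/2}|S|$ elements $\xi$ of $S$.}
\smallskip

The claim implies (b). Take a maximal $\delta$-separated set of bad vectors; it has at most $(1+2L/\delta)^p$ elements. Apply the claim, put $v$ in $\cM$, delete the elements with $\xi^\top v>2\delta$, and repeat. Nothing is left after $1+e^{\eta p/2}p\log(1+2L/\delta)\le e^{\eta p}$ steps. Every bad $\xi$ then satisfies $\xi^\top v>\delta$ for some $v\in\cM$, as required.

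Suppose that the claim fails for $S$. For $\xi\in S$, the vector $\big(\PP(c=j)\,\xi^\top\Sigma(j)\xi\big)_{j\le K}$ has $\ell_1$ norm at most $ML^2$. Choose $S'\subseteq S$ on which these vectors have $\ell_1$ diameter at most $\kappa/2$, with $|S'|/|S|$ bounded below independently of $p$. From now on let $\xi$ be uniform on $S'$. For large $p$,
\begin{equation}\label{eq:caps}
\PP(\xi^\top v>2\delta)\le e^{-\eta p/3}\qquad\text{for every unit vector $v$.}
\end{equation}
Define $Y,a,\Gamma,\varphi$ as in Lemma~\ref{lem:core}, with $(\xi,G)$ independent of $(x,c)$.

We first show that $a$ is small. Let $v(Y)$ be a unit vector with $a=|a|\,v(Y)$, and consider the event $\Omega=\{\xi^\top v(Y)>2\delta\}$. By \eqref{eq:caps}, it would have probability at most $e^{-\eta p/3}$ if $\xi$ and $Y$ were independent. The data processing inequality gives $\PP(\Omega)\,\eta p/3\le I(\xi;Y)+\log2$. By \eqref{eq:loc}, $\PP(\Omega)\le\delta/L$ for large $p$. Therefore
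\begin{equation}\label{eq:mean}
\E|a|=\E[\xi^\top v(Y)]\le3\delta,\qquad\E|a|^2\le3L\delta .
\end{equation}

Let $\E_x$ integrate over $(x,c)$ only, and put $\Delta_j=\E_x[\one_{c=j}(e^{\ii\xi^\top x}-\varphi(x))]$. Expanding the square gives
\[
\E|\Delta_j|^2\le\E\Big|\E\Big[\big(e^{\ii\xi^\top x}-\varphi(x)\big)\overline{\big(e^{\ii\xi^\top x'}-\varphi(x')\big)}\ \Big|\ Y,x,x'\Big]\Big| .
\]
Apply Lemma~\ref{lem:core} to $w=x$, to $w=x'$ and, with larger $M$ and $\omega$, to $w=x-x'$. By (F4) and \eqref{eq:loc},
\[
\E|\Delta_j|^2\le\E\big|\varphi(x-x')-\varphi(x)\overline{\varphi(x')}\big|+o(1)\le\E|x^\top\Gamma x'|+o(1)=o(1).
\]
Next,
\[
\mathcal D(\xi)\le\sum_{j\le K}|\Delta_j|+\E_x|a^\top x|+\frac12\E_x\big|x^\top\Gamma x-\tr(\Gamma\Sigma)\big|+\frac12\E_x\big|\tr(\Gamma\Sigma)-\xi^\top\Sigma\xi\big| .
\]
We have $\tr(\Gamma\Sigma(j))=\E[\xi^\top\Sigma(j)\xi\mid Y]-a^\top\Sigma(j)a$. By the choice of $S'$, the last term is therefore at most $\kappa/4+M|a|^2/2$. Taking expectations and using \eqref{eq:regular}, \eqref{eq:loc} and \eqref{eq:mean}, we find
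\[
\E\mathcal D(\xi)\le o(1)+3\delta\sqrt M+\frac{\gamma L}{2\sqrt{t_0}}+\frac\kappa4+\frac{3ML\delta}2=\frac{3\kappa}4+o(1).
\]
For large $p$, this contradicts the fact that every element of $S'$ is bad. \qed

\subsection{Construction of the mixture}

\begin{proposition}\label{prop:mixture}
For all $\sigma>0$ and $K_1$ there are $K,C_1,p_1$ with the following property. Let $p\ge p_1$, let $x$ satisfy Assumption~\ref{as:data}, and let $c$ be a class variable with at most $K_1$ values. Then there are a refinement $\bar c$ of $c$ with at most $K$ values, and a vector $\tx$ that is Gaussian given $\bar c$, such that:
\begin{enumerate}[label=(\roman*),nosep]
\item $\tx$ satisfies Assumption~\ref{as:data} with the same $M$ and with a function $\omega'\ge\omega$ that depends only on $M,\omega$;
\item if $x$ is $\gamma$-regular with respect to $\Sigma(c)$, then $\tx$ is $(\gamma+C_1/\sqrt p)$-regular with respect to $\Sigma(c)$;
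\item for every frame $U$ there is a frame $U'$ such that the laws of $(U^\top x,c)$ and $(U'^\top\tx,c)$ are within $\sigma$ in $d_1$;
\item the same holds with $x$ and $\tx$ exchanged.
\end{enumerate}
\end{proposition}

\begin{proof}
We use a large integer $J$ and a small $\tau\le\sigma/2$, to be chosen in terms of $\sigma$ and $K_1$. As $U$ ranges over all frames, the laws of $(U^\top x,c)$ lie in a fixed $d_1$-compact set. Choose boundedly many frames whose laws form a $\sigma/2$-net of this family, and let $V_1$ be the span of their columns. Given $V_j$, proceed as follows.
\begin{itemize}[nosep]
\item By (F2), choose a class variable $c_j$ that refines $c,c_1,\dots,c_{j-1}$ and satisfies
\begin{equation}\label{eq:quant}
\E\big|\Pi_{V_j}x-\E[\Pi_{V_j}x\mid c_j]\big|^2\le\tau^2 .
\end{equation}
Put $\Sigma_j=\E[xx^\top\mid c_j]$.
\item Choose a finite set $\cW_j$ of frames in $V_j^\perp$ such that every frame $W$ in $V_j^\perp$ admits $W_j\in\cW_j$ with
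\begin{equation}\label{eq:net}
\E\|W^\top\Sigma_jW-W_j^\top\Sigma_jW_j\|_F\le\tau .
\end{equation}
The $k\times k$ matrices $\PP(c_j=a)\,W^\top\Sigma_j(a)W$ are positive semidefinite, with total trace at most $kM$. So $|\cW_j|$ can be bounded in terms of $\tau$ and the number of values of $c_j$.
\item Let $V_{j+1}$ be spanned by $V_j$ and the columns of the frames in $\cW_j$.
\end{itemize}
Put $V=V_{J+1}$ and $\bar c=c_{J+1}$, and define $\tx$ by \eqref{eq:mixture}. By induction, $\dim V$ and the number of values of $\bar c$ are at most some $K$ that does not depend on $p$ or on the law of $(x,c)$. Take $p_1=K+k$.

\emph{Proof of (i).} Let $u=u_0+u_1$ be a unit vector, with $u_0\in V$ and $u_1\perp V$. Then $u^\top\tx$ has the law of $\E[u_0^\top x\mid\bar c]+(u_1^\top\bar\Sigma u_1)^{1/2}g$, where $g$ is an independent standard Gaussian. Its second moment is at most $M|u_0|^2+M|u_1|^2=M$. Its square is at most
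\[
2\,\E[(u_0^\top x)^2\mid\bar c]+\frac{2g^2}J\sum_j\E[(u_1^\top x)^2\mid c_j].
\]
By (F1) this is u.i., with bounds depending only on $M,\omega$.

\emph{Proof of (ii).} Let $A$ be symmetric and put $A_1=\Pi_{V^\perp}A\Pi_{V^\perp}$. The matrix $A-A_1$ has rank at most $2K$ and Frobenius norm at most $\|A\|_F$. By (F4), replacing $A$ with $A_1$ changes each of $\tx^\top A\tx$ and $\tr(A\bar\Sigma)$ by at most $M\sqrt{2K}\|A\|_F$ in $L^1$. Given $\bar c=a$, the form $\tx^\top A_1\tx$ has mean $\tr(A_1\bar\Sigma(a))$ and standard deviation at most $\sqrt2\|\bar\Sigma(a)\|_\op\|A\|_F$. Also $\PP(\bar c=a)\|\bar\Sigma(a)\|_\op\le M$. Hence
\[
\E|\tx^\top A\tx-\tr(A\bar\Sigma)|\le C_1\|A\|_F .
\]
Finally, conditioning on $c_j$ in \eqref{eq:regular} gives $\E|\tr(A\Sigma_j)-\tr(A\Sigma)|\le\gamma\sqrt p\,\|A\|_F$, and we average over $j$.

\emph{Proof of (iii).} Take $U'$ from the initial net. Its columns lie in $V$, so $U'^\top\tx=\E[U'^\top x\mid\bar c]$. By \eqref{eq:quant}, this is within $\tau$ of $U'^\top x$ in $L^2$.

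\emph{Proof of (iv).} Here $o(1)$ denotes a quantity that tends to zero as $J\to\infty$ and $\tau\to0$, uniformly in $p$, $U$ and the law of $(x,c)$. Write $U=U_0+Wb$, where $U_0=\Pi_VU$, $W$ is a frame in $V^\perp$, and $b^\top b=I_k-U_0^\top U_0$. The frame $W$ lies in every $V_j^\perp$, so we can choose $W_1,\dots,W_J$ as in \eqref{eq:net}. These frames are mutually orthogonal, because $W_j$ lies in $V_{j+1}\cap V_j^\perp$.

Put $X_j=W_j^\top xx^\top W_j$ and $\bar X=\frac1J\sum_jX_j$. We claim that
\begin{equation}\label{eq:lln}
\E\|\bar X-W^\top\bar\Sigma W\|_F=o(1).
\end{equation}
By \eqref{eq:quant} at level $j+1$, $\E\|X_j-\E[X_j\mid c_{j+1}]\|_F\le C\tau$. By \eqref{eq:net}, $\E\|\E[X_j\mid c_j]-W^\top\Sigma_jW\|_F\le\tau$. The remaining terms $\E[X_j\mid c_{j+1}]-\E[X_j\mid c_j]$ are martingale differences. Splitting $X_j$ according to whether $\|X_j\|_F\le T$, we see that their average has $L^1$ norm at most
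\[
T/\sqrt J+2\max_j\E\big[\|X_j\|_F\one\{\|X_j\|_F>T\}\big].
\]
Since $\|X_j\|_F=|W_j^\top x|^2$ is u.i., taking $T=J^{1/4}$ proves \eqref{eq:lln}.

Let $g_1,\dots,g_J$ be independent standard Gaussians, and set
\[
W_g=J^{-1/2}\sum_jg_jW_j,\qquad U_g=U_0+W_gb .
\]
Orthogonality gives $W_g^\top W_g=J^{-1}\sum_jg_j^2\,I_k$ and $\E\|U_0^\top W_g\|_F^2\le k/J$. By the singular value decomposition, a frame $U'_g$ nearest to $U_g$ therefore satisfies
\begin{equation}\label{eq:frame}
\E\|U'_g-U_g\|_F\le\E\|U_g^\top U_g-I_k\|_F\le C/\sqrt J .
\end{equation}
Fix a frequency $(s,s_0)\in\R^k\times\R$, and let $\chi(g)=\E_x\exp(\ii s^\top U_g^\top x+\ii s_0c)$. Then
\[
\E_g\chi=\E\exp\big(\ii s^\top U_0^\top x+\ii s_0c-(bs)^\top\bar X(bs)/2\big).
\]
By \eqref{eq:quant} and \eqref{eq:lln}, we may replace $U_0^\top x$ with $\E[U_0^\top x\mid\bar c]$ and $\bar X$ with $W^\top\bar\Sigma W$, at a cost of $o(1)$. The result is exactly the characteristic function of $(U^\top\tx,c)$ at $(s,s_0)$.

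To bound the variance of $\chi$, let $A=\frac1J\sum_j(W_jbs)(W_jbs)^\top$. By orthogonality, $\|A\|_F\le|s|^2/\sqrt J$. Integrating over $g$ and using (F4),
\begin{align*}
\E_g|\chi-\E_g\chi|^2&\le\E\big|e^{-(x-x')^\top A(x-x')/2}-e^{-x^\top Ax/2-x'^\top Ax'/2}\big|\\
&\le\E|x^\top Ax'|\le M|s|^2/\sqrt J .
\end{align*}
Together with \eqref{eq:frame}, this shows that the characteristic functions of $(U_g'^\top x,c)$ and $(U^\top\tx,c)$ at $(s,s_0)$ differ by $o(1)$ on average over $g$. Sum this bound over the finitely many frequencies that (F3) provides for accuracy $\sigma$; they depend only on $\sigma,K_1,k,M$. For $J$ large and $\tau$ small, some value of $g$ gives the required frame $U'=U'_g$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first prove (b), with $\eps\le1$. We may assume that $\ell(0,0)=0$. Lemmas~\ref{lem:trunc} and~\ref{lem:swap} and Theorem~\ref{thm:clt} are applied with the function $\omega'$ of Proposition~\ref{prop:mixture}(i), which does not depend on any of the choices below.

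\paragraph{Choice of the constants and of the mixture.}
\begin{enumerate}[nosep]
\item Choose $T\ge1$ so that the truncation error in Lemma~\ref{lem:trunc} is at most $\eps/8$. Then choose $\eps_1\in(0,\eps]$ with $M^2\eps_1+4T\sqrt{M\eps_1}\le\eps/2$.
\item Let $q,L,\kappa$ be given by Lemma~\ref{lem:swap} for $\eps/4$ and $T$. Put $L'=3MqL$ and $\sigma=\kappa/(14L'+4)$.
\item Let $\delta$ be given by Theorem~\ref{thm:clt}(b) for $\kappa/4$ and $L'$. Put $h=\delta/(qL\sqrt k)$ and $\eta=\eps_1h^2/(2M^2)$, and let $\gamma$ be the constant corresponding to $\eta$.
\item By Theorem~\ref{thm:clt}(a), choose $c_0$ such that $x$ is $\gamma/2$-regular with respect to $\Sigma=\E[xx^\top\mid c_0]$. By (F2), refine $c_0$ to a class variable $c$ with boundedly many values such that $\ty=\E[y\mid c]$ satisfies $\E|y-\ty|\le\sigma$.
\item Let $\tx$ be given by Proposition~\ref{prop:mixture} for $\sigma$ and $c$, and let $Q$ be the law of $(\tx,\ty)$.
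\end{enumerate}
Then $Q$ is a Gaussian mixture with a bounded number of components, and it satisfies Assumption~\ref{as:data} with $\omega'$. In what follows, $p$ is larger than a threshold that depends only on $\eps,k,M,\omega$.

\paragraph{The cell around a centre.}
Let $m\in\R^{p\times k}$ satisfy $\|m\|_F\le2M$, and write $m=Ub$ with $U$ a frame. Let $U'$ be given by Proposition~\ref{prop:mixture}(iii). Choose an orthogonal matrix $O_m$ with $O_mU=U'$ that fixes every vector orthogonal to the columns of $U$ and $U'$. Put $x_m=O_m^\top\tx$. The laws of $(U^\top x,c)$ and $(U^\top x_m,c)$ are then within $\sigma$ in $d_1$.

For symmetric $A$, the matrix $O_mAO_m^\top-A$ has rank at most $4k$ and Frobenius norm at most $2\|A\|_F$. By (F4) and Proposition~\ref{prop:mixture}(ii), $x_m$ is $\gamma$-regular with respect to $\Sigma$ for large $p$. By (F2), choose a refinement $c_m$ of $c$ such that $U^\top x$ and $U^\top x_m$ are within $\sigma$ in $L^2$ of their conditional expectations given $c_m$. Its number of values is bounded independently of $m$ and $p$. Apply Theorem~\ref{thm:clt}(b) to $(x,c_m,\Sigma)$ and to $(x_m,c_m,\Sigma)$, and let $\cM(m)$ be the union of the two resulting sets. Define
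\[
\cC(m)=\big\{\Theta\in\cB:\ \|(\Theta-m)^\top v\|_\infty\le h\ \text{ for all }v\in\cM(m)\big\}.
\]

We check \eqref{eq:replica} on $\cC(m)$ for the pairs $(x,y)$ and $(x_m,\ty)$. For $\Theta_j\in\cC(m)$ and $|s_j|\le L$, write
\[
\sum_{j=1}^q\Theta_js_j=Uz+\xi,\qquad z=b\sum_{j=1}^qs_j,\qquad\xi=\sum_{j=1}^q(\Theta_j-m)s_j .
\]
Then $|z|,|\xi|\le L'$, and $|\xi^\top v|\le qL\sqrt k\,h=\delta$ for all $v\in\cM(m)$. In the expectation $\E\exp(\ii z^\top U^\top x+\ii\xi^\top x+\ii s_0^\top y)$, replace $y$ with $\ty$ and $U^\top x$ with $\E[U^\top x\mid c_m]$. Then condition on $c_m$, apply \eqref{eq:clt}, and put $U^\top x$ back. With an error of at most $\kappa/4+3L'\sigma$, we obtain $\E\,\Phi(U^\top x,c)$, where
\[
\Phi(a,c)=\exp\big(\ii z^\top a+\ii s_0^\top\ty(c)-\xi^\top\Sigma(c)\xi/2\big).
\]
The same steps for $(x_m,\ty)$ give $\E\,\Phi(U^\top x_m,c)$. The function $\Phi$ is $(L'+2)$-Lipschitz, because $|\Phi|\le1$ and $c$ is an integer. So the two characteristic functions differ by at most $\kappa/2+(7L'+2)\sigma=\kappa$. This proves \eqref{eq:replica}.

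\paragraph{Few cells cover the ball.}
Fix $\Theta\in\cB$ and start from $m=0$. If $\Theta\notin\cC(m)$, there are $v\in\cM(m)$ and $j\le k$ with $|v^\top(\Theta-m)e_j|>h$. Replace $m$ with $m\pm hve_j^\top$, choosing the sign so that $\|\Theta-m\|_F^2$ decreases by at least $h^2$. Throughout this process $\|\Theta-m\|_F\le M$, so $\|m\|_F\le2M$. After at most $M^2/h^2$ steps, we reach a centre $m$ with $\Theta\in\cC(m)$.

Each step has at most $4ke^{\eta p}$ possible outcomes. The number of centres that can be reached is thus at most $(1+4ke^{\eta p})^{M^2/h^2}\le e^{\eps_1p}$. Making their cells disjoint, we obtain a Borel partition $\cC_1,\dots,\cC_N$ of $\cB$ with $N\le e^{\eps_1p}$ and $\cC_j\subseteq\cC(m_j)$. Define $\Psi(\Theta)=O_{m_j}\Theta$ on $\cC_j$. Nothing so far depends on the problem.

\paragraph{Comparison of the free energies.}
Fix a problem and write $f=f_{\beta,n}$. Since $\Psi(\cB)\subseteq\cB$, replacing $\ell$ with $\ell_T$ changes each of $f(Z)$ and $f^\Psi(\tZ)$ by at most $\eps/8$ in $L^1$. Make this replacement. Let $f_j$ and $\tilde f_j$ be these two quantities with $\cS$ and $\mu$ restricted to $\cC_j$. We discard the cells that miss $\cS$ if $\beta=\infty$, and those of zero prior mass if $\beta<\infty$.

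The variable $\tilde f_j$ is the free energy of the restricted problem for samples from $(x_{m_j},\ty)$. Lemma~\ref{lem:swap} therefore gives $|\E f_j-\E\tilde f_j|\le\eps/4$. Moreover,
\[
0\le\min_jf_j-f(Z)\le\frac{\log N}{\beta n}\le M^2\eps_1,
\]
and the same holds for $\min_j\tilde f_j-f^\Psi(\tZ)$. By (K2), and since $\log(2N)\le2\eps_1p$,
\[
\E|f(Z)-f^\Psi(\tZ)|\le\frac\eps4+M^2\eps_1+2T\sqrt{\frac{2\log(2N)}n}\le\frac{3\eps}4 .
\]
Adding the two truncation errors gives the first inequality in (b). For the second, exchange $(x,y)$ and $(\tx,\ty)$ in the construction of the cells, and use Proposition~\ref{prop:mixture}(iv) in place of (iii). The rest of the argument is unchanged.

\paragraph{Invariant problems.}
If the problem is invariant and $\beta<\infty$, the changes of variable $\Theta\mapsto O_{m_j}\Theta$ give
\[
e^{-\beta nf^\Psi(\tZ)}=\sum_j\int_{\cS\cap\cC_j}e^{-\beta n\hR(O_{m_j}\Theta;\tZ)}\,d\mu(\Theta)\le Ne^{-\beta nf(\tZ)} .
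\]
Hence $f(\tZ)\le f^\Psi(\tZ)+M^2\eps$. This inequality is immediate for $\beta=\infty$. In the same way, $f(Z)\le f^{\tilde\Psi}(Z)+M^2\eps$. By (b), we get $\E|f(Z)-f(\tZ)|\le(2+M^2)\eps$. Running the proof with $\eps/(2+M^2)$ in place of $\eps$ gives both parts of the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:test}}

Assume that $\eps\le1$ and $\ell'(0,0)=0$, so that $|\cE_P|,|\cE_Q|\le C$ on $\cB$. Apply Theorem~\ref{thm:main} with an accuracy $\eps'\le\eps/2$. Part (b), with loss $\ell'$ and $\cS$ a single point, gives
\[
|\cE_P(\Theta)-\cE_Q(\Psi(\Theta))|\le\eps'\qquad\text{for all }\Theta\in\cB .
\]
Partition $\cS$ into at most $C/\eps$ Borel sets $\cS_j$, on each of which $\cE_P$ varies by at most $\eps/2$. Apply (b) to each $\cS_j$ with $\beta=\infty$, and note that $r\circ\Psi=r$ by invariance. By Markov's inequality, with probability at least $1-C\eps'/\eps^2$,
\[
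\inf_{\Theta\in\cS_j}\hR(\Psi(\Theta);\tZ)<\inf_{\Theta\in\cS_j}\hR(\Theta;Z)+\eps\qquad\text{for all }j .
\]
For $\Theta\in\cS_j$, take $\tilde\Theta=\Psi(\Theta_1)\in\cS$, where $\Theta_1\in\cS_j$ nearly attains the left side. It has both required properties. The converse uses $\tilde\Psi$. It remains to choose $\eps'$ with $2C\eps'/\eps^2\le\eps$. \qed

\subsection{Proof of Theorem~\ref{thm:kernel}}

We reduce to proportional dimension. Let $\tau>0$ be small. Write $x=(x^{\rm h},x^{\rm t})$, where $x^{\rm h}$ is the component in the eigenspaces of $\E xx^\top$ with eigenvalue larger than $\tau$. Since $\E|x|^2\le Cn$, this component has dimension at most $Cn/\tau$. Put $d=\lceil n/\tau\rceil\ge n+k$ and
\[
\check x=\big(x^{\rm h},\ |x^{\rm t}|\,G/\sqrt d\big),\qquad G\sim\cN(0,I_d)\text{ independent of }(x,y).
\]
By (F1), the pair $(\check x,y)$ satisfies Assumption~\ref{as:data} with larger constants, and its dimension is at most $Cn/\tau$. So Theorem~\ref{thm:main}(a) applies to it, with $M$ enlarged in terms of $\tau$. It remains to show that the training errors for $(x,y)$ and $(\check x,y)$ differ by at most $C\tau^{1/4}$ in $L^1$.

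\emph{Step 1: Gram matrices.} Let $X$ and $\check X$ be the matrices with rows $x_i^\top$ and $\check x_i^\top$. Put $\|A\|_\square=\max_{v,v'\in[-1,1]^n}v^\top Av'$ and $\Delta=\|XX^\top-\check X\check X^\top\|_\square$. We claim that $\E\Delta\le C\sqrt\tau\,n^2$.

The components $x^{\rm h}$ cancel. The diagonal entries contribute at most $n\,\E|x|^2\sqrt{2/d}\le C\sqrt\tau\,n^2$. Now let $z$ be either $x^{\rm t}$ or $|x^{\rm t}|G/\sqrt d$. In both cases $\Sigma_z=\E zz^\top$ satisfies $\|\Sigma_z\|_\op\le C\tau$ and $\tr\Sigma_z\le Cn$. The off-diagonal part of $(z_i^\top z_j)_{i,j}$ is four times the average, over subsets $I\subseteq\{1,\dots,n\}$, of its restriction to $I\times I^c$. The $\square$-norm of this restriction is
\[
\sup_{u\in\mathcal T}\sum_{i\in I}|u^\top z_i|,\qquad\mathcal T=\Big\{\sum_{j\notin I}v_jz_j:|v_j|\le1\Big\}.
\]
Apply (K1) conditionally on $\mathcal T$. By \eqref{eq:Nx}, $\E\sup_{u\in\mathcal T}|u|\le Cn$. So the expected norm is at most
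\[
Cn\sqrt\tau\,\E\sup_{u\in\mathcal T}|u|+2\sum_{j\notin I}\E\Big|z_j^\top\sum_{i\in I}\zeta_iz_i\Big|
\le C\sqrt\tau\,n^2+2n\big(n\tr\Sigma_z^2\big)^{1/2}\le C\sqrt\tau\,n^2 .
\]
This proves the claim.

\emph{Step 2: attainable scores.} Fix a positive semidefinite $k\times k$ matrix $R$ with $\|R\|_F\le M$. Since $\dim\ker X\ge k$,
\[
\{X\Theta:\Theta^\top\Theta=R^2\}=\{XDR:\|D\|_\op\le1\}.
\]
Indeed, such a $\Theta$ equals $UR$ for a frame $U$. Conversely, we can project $D$ on the row space of $X$, and then turn it into a frame by adding a matrix with columns in $\ker X$. This set is thus compact and convex. Its support function at $v\in\R^{n\times k}$ is
\[
\|X^\top vR\|_*=\tr\big[(Rv^\top XX^\top vR)^{1/2}\big].
\]
The same holds for $\check X$. If the entries of $v$ lie in $[-1,1]$, Weyl's inequality shows that the two support functions differ by at most $C\sqrt\Delta$. By duality, the two sets are within Hausdorff distance $C\sqrt\Delta$ for the entrywise $\ell_1$ norm.

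The loss is Lipschitz, and $\cS$ and $r$ depend only on $R$. Hence the two training errors differ by at most $C\sqrt\Delta/n$, whose expectation is at most $C\tau^{1/4}$. \qed

\section{Counterexamples}\label{app:sharp}

We prove Proposition~\ref{prop:sharp}. The two distributions appear in \cite[Examples~1 and~2]{ms} as counterexamples to equivalence with the moment-matched Gaussian. Here we must exclude every mixture with few components.

Let $\psi(u)=\big||u|-1\big|$ and $c_*=\inf_{s\ge0}\E\psi(sg)>0$, where $g\sim\cN(0,1)$. For a mixture with weights $\rho_a$ and means $\mathsf m_a$, $a\le K$, let $\cW$ be the set of the at most $2^K$ vectors $\sum_a\pm\rho_a\mathsf m_a$. Since $\psi$ is $1$-Lipschitz, every $\theta$ satisfies
\begin{equation}\label{eq:psi}
\E\psi(\theta^\top\tx)\ge c_*-\sum_a\rho_a|\theta^\top\mathsf m_a|=c_*-\max_{w\in\cW}\theta^\top w .
\end{equation}

The first problem has $\cS$ the unit sphere and loss $-|u|$. It is invariant. For both distributions, \eqref{eq:Nx} gives $\E f_{\infty,n}(Z)\ge-3$. If the mixture matches this problem within $\eps_0\le1$, then $\E|\theta^\top\tx|\le4$ for all unit vectors $\theta$. By Jensen's inequality, $|w|\le4$ for all $w\in\cW$, and $\rho_a|\mathsf m_a|\le4$ for all $a$.

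\emph{Proof of (a).} The second problem has $\cS=\{e_1,\dots,e_p\}$ and loss $-\psi$, so $f_{\infty,n}(Z)=0$. Averaging \eqref{eq:psi} over $\theta\in\cS$ gives
\[
\E f_{\infty,n}(\tZ)\le-c_*+\frac1p\sum_a\rho_a\|\mathsf m_a\|_1\le-c_*+\frac{4K}{\sqrt p}.
\]
Thus $K\ge(c_*-\eps_0)\sqrt p/4\ge\eps_0\sqrt p$ when $\eps_0\le c_*/5$.

\emph{Proof of (b).} Take $\cS=\{\pm p^{-1/2}\}^p$ and loss $-\psi$, so again $f_{\infty,n}(Z)=0$. Let $\Psi$ use the rotations $O_1,\dots,O_N$ with $N\le e^{\eps_0p}$, and let $\theta$ be uniform on $\cS$. Each variable $\theta^\top O_j^\top w$ is centred and sub-Gaussian with variance proxy $16/p$. By \eqref{eq:psi} and the maximal inequality for sub-Gaussian variables,
\[
\E f^\Psi_{\infty,n}(\tZ)\le-c_*+\E\max_{j\le N,\ w\in\cW}\theta^\top O_j^\top w\le-c_*+4\sqrt{2\eps_0+2K/p}.
\]
Choose $\eps_0$ so that $\eps_0+8\sqrt{\eps_0}<c_*$. If $K\le\eps_0p$, the right side is smaller than $-\eps_0$. This contradicts conclusion (b) of Theorem~\ref{thm:main}. \qed

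\end{document}
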